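# Short proofs of the height bounds for tree-automatic well-founded forests and partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huschenbett, Kartzow, Liu and Lohrey proved that tree-automatic well-founded forests have height below $\omega^\omega$, and that tree-automatic well-founded upwards linear orders have height below $\omega^{\omega^\omega}$. We give a self-contained proof of about one page for each bound. The second proof does not use upwards linearity, so it also proves their conjecture that the bound $\omega^{\omega^\omega}$ holds for all tree-automatic well-founded partial orders.

## 1. Introduction

A partial order is *upwards linear* if the elements above any given element form a chain. It is a *forest* if these chains are finite, and a *tree* if it also has a greatest element. We write *height* for the ordinal rank of a well-founded order.

**Theorem 1.** *Let $P$ be a tree-automatic well-founded partial order.*

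**(a)** *If $P$ is a forest, its height is less than $\omega^\omega$.*

**(b)** *In all cases, its height is less than $\omega^{\omega^\omega}$.*

*More precisely, if the automaton for $P$ fixed in Section 2 has $n$ states, the height is at most $\omega^{2\cdot 4^n+2}$ in (a) and at most $\omega^{\omega^{n^2+1}}$ in (b).*

### Previous results

Delhommé [2] showed that the tree-automatic ordinals are exactly those below $\omega^{\omega^\omega}$. He, and independently Khoussainov and Minnes [8], showed that string-automatic well-founded partial orders have height below $\omega^\omega$.

The main theorem of Huschenbett, Kartzow, Liu and Lohrey [5], extending the conference paper [6], consists of (a) together with (b) for upwards linear orders. They conjecture (b) in general. Their proof uses more than twenty auxiliary results. It refines Delhommé's decomposition to sums of "tamely colorable" boxes, analyses maximal branching-free intervals, and handles disconnected factors by Ramsey's theorem and a transfinite colouring.

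There is also a route to bounds for forests through the Kleene–Brouwer order [7, 9], but it assumes an automatic scattered ordering of the codes. I know of no simpler proof of (a) than those in [5, 6], and of no earlier proof of the conjecture.

### What is new

* Part (a) is proved by writing down a ranking function with three coordinates (Section 3). The proof needs no auxiliary lemma, decomposition theorem or Ramsey argument.
* Part (b) is proved for all partial orders, using two short classical lemmas whose proofs are included (Section 4). This contains the upwards linear case and settles the conjecture of [5].
* Both bounds are explicit in the number of states.

I keep Delhommé's idea of cutting codes below a parameter, so that only finitely many structures can occur beyond the cut. The exchange of a single subterm in Section 3 also occurs within the Ramsey argument of [5].

The proof of Theorem 1 ends with Section 4. Section 5 shows that the bounds are sharp. An appendix rederives the application in [5] to the isomorphism problem.

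## 2. Setting

### Ranks

For a binary relation $R$, not necessarily transitive, let
$$r_R(t)=\sup\{r_R(s)+1 : s\mathrel R t\},\qquad h(R)=\sup_t\,(r_R(t)+1).$$
Here $r_R(t)=\infty$, a value above all ordinals, if an infinite descending sequence starts at $t$. Thus $r_R(t)\ge\alpha$ if and only if for each $\beta<\alpha$ there is $s\mathrel R t$ with $r_R(s)\ge\beta$.

For a well-founded partial order $P$, apply these definitions to $<$, and put ${\downarrow}p=\{x:x<p\}$. We use the following standard facts.

* We have $r(p)=h({\downarrow}p)$, and every ordinal below $h(P)$ is the rank of an element.
* Passing to a suborder does not increase height. A strictly increasing map $P\to\alpha$ shows that $h(P)\le\alpha$.
* The natural sum $\oplus$ is strictly increasing in each argument, and the ordinals below any $\omega^\gamma$ are closed under it.

### Automata

To distinguish codes from order trees, we call the codes *terms*. A term is a labelling of $\{0,1\}^*$ by a finite alphabet in which all but finitely many positions are blank. A finite labelled binary tree becomes a term by padding it with blanks. Write $\varnothing$ for the all-blank term, $x_u$ for the subterm of $x$ at position $u$, and $x[u/t]$ for the result of replacing that subterm by $t$.

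A deterministic bottom-up automaton with finite state set $Q$ assigns a state $\delta(x,y)\in Q$ to each pair of terms. This state is a function of the two root labels, $\delta(x_0,y_0)$ and $\delta(x_1,y_1)$. A relation is *tree-automatic* if membership in it is determined by the state of such an automaton. Allowing blanks above non-blank positions does not change the class of structures presented: an automaton can exclude such terms, and conversely such blanks can be replaced by a new letter.

Extend the given order $P$ to all terms by making the new elements isolated. This preserves well-foundedness and being a forest. Fix an automaton whose state determines both whether $x<y$ and whether $x\le y$, and let $n=|Q|$.

Given a term $p$, *cutting below $p$* means choosing $d$ so large that $p_u=\varnothing$ for all $u\in U:=\{0,1\}^d$. The *head* of a term is its restriction to positions of length less than $d$. There are finitely many heads. A term $x$ is specified by freely choosing its head and its subterms $x_u$ for $u\in U$. The only property of automata that we need is immediate from the definition:

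> $(*)$ Whether $x<y$, and whether $x\le y$, depends only on the heads of $x$ and $y$ and on the states $\delta(x_u,y_u)$ for $u\in U$.

## 3. Forests: proof of Theorem 1(a)

For $B,C\subseteq Q$, consider the set of terms $\{t:\delta(t,\varnothing)\in B\}$, equipped with the relation $\delta(s,t)\in C$. Call these structures *slices*. There are at most $4^n$ of them. Hence for some $j\in\{0,2,4,\dots,2\cdot4^n\}$, no slice has height in the interval $(\omega^j,\omega^{j+2}]$.

Let $X$ be the disjoint union of those slices that are well-founded forests of height at most $\omega^j$. Then $X$ is itself such a forest.

We show that $h(P)\le\omega^{j+2}$. Otherwise some $p$ has rank $\omega^{j+2}$. Cut below $p$.

For $x<p$ and $u\in U$, define
$$L(x,u)=\{t: x[u/t]<p\},\qquad\text{with $s$ below $t$ if } x[u/s]<x[u/t].$$
This is a slice, by $(*)$ and $p_u=\varnothing$. It embeds in ${\downarrow}p$, so it is a well-founded forest of height at most $\omega^{j+2}$. By the choice of $j$, it is a summand of $X$. Let $a(x,u)\in X$ be the point $x_u$ of that summand.

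For $z<p$, put
$$A(z)=\{a(x,u): z\le x<p,\ u\in U\}.$$
This set is finite because $P$ is a forest. Let $M(z)$ be the set of its minimal elements.

**Step 1. $|M(z)|\le N:=|U|\cdot4^n\cdot n$.**

Classify the pairs $(x,u)$ in the definition of $A(z)$ according to $u$, $L(x,u)$ and $\delta(z_u,x_u)$. There are at most $N$ classes.

Suppose $(x,u)$ and $(y,u)$ are in the same class. From $z\le x$ and $\delta(z_u,x_u)=\delta(z_u,y_u)$, property $(*)$ gives $z\le x[u/y_u]$. So $x$ and $x[u/y_u]$ both lie above $z$ and are comparable. This says that $x_u$ and $y_u$ are comparable in $L(x,u)=L(y,u)$. Each class therefore contributes a chain to $A(z)$, and at most one point to $M(z)$.

**Step 2. The map $z\mapsto M(z)$ is finite-to-one.**

Each $a(z,u)$ is greater than or equal to a point of $M(z)$. Since $X$ is a forest, a given value of $M(z)$ leaves finitely many possibilities for each $z_u$. There are also only finitely many heads.

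**Step 3. A ranking function.**

For $z<p$, let
$$\Phi(z)=\Big(\,N-|M(z)|,\quad \bigoplus_{a\in M(z)}r_X(a),\quad \big|\{w<z: M(w)=M(z)\}\big|\,\Big).$$
By Steps 1 and 2, $\Phi$ takes values in $(N+1)\times\omega^j\times\omega$. Order this set lexicographically, with the first coordinate most significant.

Let $y<z<p$. Then $A(z)\subseteq A(y)$, so for each $a\in M(z)$ we can choose $a'\in M(y)$ with $a'\le a$. The map $a\mapsto a'$ is injective, since incomparable points of a forest have no common lower bound. There are three cases.

* If the map is not onto, the first coordinate of $\Phi(y)$ is smaller than that of $\Phi(z)$.
* If it is onto and moves some point, the first coordinates agree and the second is smaller.
* Otherwise $M(y)=M(z)$. The first two coordinates agree and the third is smaller.

Thus $\Phi$ is strictly increasing, and
$$r(p)=h({\downarrow}p)\le\omega\cdot\omega^j\cdot(N+1)<\omega^{j+2}.$$
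This contradicts the choice of $p$. ∎

## 4. All partial orders: proof of Theorem 1(b)

An example in [5] shows that, without upwards linearity, the suborders obtained by varying one coordinate of a box may say nothing about its height. We therefore vary all subterms at once, along relations that need not be transitive.

The first lemma below is standard; see [8, Lemma 3.3]. The second is a special case of the natural-product bound of Delhommé [3] and Blass and Gurevich [1]. In both, $Y$ is any well-founded partial order.

**Lemma 2.** *If $Y$ is a union of finitely many suborders $Y_i$ of height less than $\omega^\gamma$, then $h(Y)<\omega^\gamma$.*

*Proof.* Put $g(x)=\bigoplus_i h(Y_i\cap{\downarrow}x)$. If $x<y$, no summand decreases on passing from $x$ to $y$, and a summand with $x\in Y_i$ strictly increases. So $g$ is strictly increasing. For the same reason $g(x)<\bigoplus_i h(Y_i)$. Hence $h(Y)\le\bigoplus_i h(Y_i)<\omega^\gamma$. ∎

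**Lemma 3.** *Let $f_i:Y\to\omega^{\gamma_i}$ be finitely many maps such that, whenever $x<y$, some $i$ satisfies $f_i(x)<f_i(y)$. Then $h(Y)\le\omega^\gamma$, where $\gamma=\bigoplus_i\gamma_i$.*

*Proof.* Use induction on $\gamma$, and fix $y\in Y$. By Cantor normal form, each interval $[0,f_i(y))$ is a finite, possibly empty, union of intervals $J$ of order types $\omega^\beta$ with $\beta<\gamma_i$. The finitely many sets $f_i^{-1}(J)$ cover ${\downarrow}y$.

On $f_i^{-1}(J)$, identifying $J$ with $\omega^\beta$ lets us replace $\gamma_i$ by $\beta$. By induction, this set has height less than $\omega^\gamma$. Lemma 2 now gives $r(y)<\omega^\gamma$. ∎

*Proof of Theorem 1(b).* Give a pair of terms $(s,t)$ the *colour*
$$\big(\delta(s,t),\ \delta(t,\varnothing)\big)\in Q^2.$$
Let $R_c$ be the relation consisting of the pairs of colour $c$. Write $r_c$ for its rank function and $h_c$ for its height, possibly $\infty$. There are $n^2$ colours, so for some $k\in\{1,\dots,n^2+1\}$ the ordinal $\lambda=\omega^{\omega^k}$ differs from every $h_c$.

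We show that $h(P)\le\lambda$. Otherwise some $p$ has rank $\lambda$. Cut below $p$. By Lemma 2, there is a head $H$ such that
$$Y=\{x<p: x\text{ has head }H\}$$
has height $\lambda$.

**Claim.** *Let $x<y$ in $Y$, and let $c(u)$ be the colour of $(x_u,y_u)$. Then $h_{c(u)}<\lambda$ for some $u\in U$.*

Since $x<y<p$, property $(*)$ gives the following for all terms $s,t$ with head $H$:
$$\text{if } s_u\mathrel{R_{c(u)}}t_u\text{ for all }u\in U,\text{ then } s<t<p. \tag{1}$$
By induction on $\alpha$, it follows for all $t$ with head $H$ that
$$\text{if } r_{c(u)}(t_u)\ge\alpha\text{ for all }u\in U,\text{ then } r(t)\ge\alpha. \tag{2}$$
Indeed, given $\beta<\alpha$, choose $s_u\mathrel{R_{c(u)}}t_u$ with $r_{c(u)}(s_u)\ge\beta$ for each $u$. The term $s$ with head $H$ and these subterms satisfies $s<t$ by (1), and $r(s)\ge\beta$ by induction.

Suppose that every $h_{c(u)}$ exceeds $\lambda$. Then we can choose $t$ with head $H$ and $r_{c(u)}(t_u)\ge\lambda$ for all $u$. Each $t_u$ has an $R_{c(u)}$-predecessor, so $t<p$ by (1). But $r(t)\ge\lambda=r(p)$ by (2), which is impossible. Hence some $h_{c(u)}\le\lambda$, and the choice of $\lambda$ excludes equality. This proves the claim.

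Now consider the finitely many maps on $Y$ given by
$$x\mapsto r_c(x_u)\qquad(u\in U,\ h_c<\lambda).$$
If $x<y$ in $Y$ and $u$ is as in the claim, then $r_{c(u)}(x_u)<r_{c(u)}(y_u)$. So Lemma 3 applies. Since $\omega^k$ is a limit ordinal, each map takes values in some $\omega^{\gamma_i}$ with $\gamma_i<\omega^k$. The natural sum of these exponents is still below $\omega^k$. Thus $h(Y)<\lambda$, a contradiction. ∎

## 5. Sharpness

Part (b) is sharp because every ordinal below $\omega^{\omega^\omega}$ is tree-automatic [2]. For (a), we use a variant of the construction in [5].

Given a forest $F$, let $F^+$ consist of the tuples $(m;x_1,\dots,x_i)$ with $1\le i\le m$ and $x_1,\dots,x_i\in F$. The elements greater than or equal to this tuple are
$$(m;x_1,\dots,x_{l-1},y)\qquad\text{with } l\le i\text{ and } y\ge x_l.$$
This is a forest. If $F$ is tree-automatic, so is $F^+$: hang the $x_l$ from a spine of length $m$, and compare position by position. If $F$ is well-founded, induction on $m-i$ and $r_F(x_i)$ shows that $(m;x_1,\dots,x_i)$ has rank $h(F)\cdot(m-i)+r_F(x_i)$. Hence $h(F^+)=h(F)\cdot\omega$.

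Starting with the antichain $F_0=\mathbb N$ and setting $F_{k+1}=F_k^+$, we get $h(F_k)=\omega^k$. Every ordinal below $\omega^\omega$ is therefore the height of a tree-automatic forest ${\downarrow}p\subseteq F_k$.

## Appendix. The isomorphism problem

Nothing above depends on this appendix.

**Corollary 4** ([5]). *Isomorphism of tree-automatic well-founded trees is Turing equivalent to $\emptyset^{(\omega^\omega)}$. That is, it is $\Delta^0_{\omega^\omega}$-complete under Turing reductions.*

### Upper bound

Being a tree is an arithmetical property of a presentation. Given two presented trees, use Theorem 1(a) to compute $k$ such that each, if well-founded, has height at most $\omega^k$.

In their disjoint union, let $E_\alpha$ relate the nodes of rank below $\alpha$ that have isomorphic subtrees. Then $E_0$ is empty, and at limit stages we take unions. Moreover, $x\mathrel{E_{\alpha+1}}y$ holds exactly when every child $z$ of $x$ or $y$ satisfies two conditions: $z\mathrel{E_\alpha}z$, and $x$ and $y$ have equally many children $E_\alpha$-related to $z$.

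Each successor step costs a fixed finite number of jumps. By effective transfinite recursion, $E_{\omega^k}$ is uniformly computable from $\emptyset^{(\omega^{k+1})}$. The trees are well-founded and isomorphic exactly when $E_{\omega^k}$ relates their roots.

### Lower bound

We use the two external results that also underlie the argument of [5].

* **Hirschfeldt–White** (a consequence of [4, Proposition 3.2]). From $k\ge1$ and $e$, one can compute indices of two computable prefix-closed trees in $\mathbb N^*$, of height at most $\omega^{k+1}$, that are isomorphic if and only if $e\in\emptyset^{(\omega^k)}$.
* **Matiyasevich** [10]. From an index of a computably enumerable relation on $\mathbb N$, one can compute polynomials $g_1,g_2$ over $\mathbb N$ such that the relation is defined by $\exists\bar y\ g_1(\bar v,\bar y)=g_2(\bar v,\bar y)$.

The set $\emptyset^{(\omega^\omega)}$ is Turing equivalent to the effective join of the sets $\emptyset^{(\omega^k)}$. So it suffices to reduce isomorphism of computable trees $T,T'\subseteq\mathbb N^*$ of height at most $\omega^k$ to our problem, uniformly in $k$.

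**Step 1: computable labels on a fixed tree.** Let $F$ be $F_k$ with a root added. Build $S$ in the same way, starting from a single point instead of $F_0$. The root of $S$ has rank $\omega^k$.

A node of $F$ is a nested tuple. It is specified by its shape $s\in S$ and the word $w$ of its entries from $F_0$, whose length is the depth of $s$. By induction on $k$, passing to the parent deletes the last entry. So the children of $(s,w)$ are the nodes $(s',wi)$, with $s'$ a child of $s$ and $i\in\mathbb N$.

We may assume that $T$ and $T'$ use only even numbers. Let $f_T(s,w)\in\mathbb N$ encode $s$ and the truth value of $w\in T$. We claim that
$$T\cong T'\iff(F,f_T)\cong(F,f_{T'}).$$
Every node of $T$ or $T'$ has infinitely many unused children in $\mathbb N^*$. So an isomorphism $T\to T'$ extends to an automorphism of $\mathbb N^*$, which gives the forward direction.

For the converse, suppose that $w\in T$, that $r_T(w)<r_S(s)$, and that the labelled subtrees at $(s,w)$ and $(s,w')$ are isomorphic. We show by induction on $r_S(s)$ that the subtrees of $T$ at $w$ and of $T'$ at $w'$ are isomorphic. Choose a child $s'$ of $s$ with $r_S(s')\ge r_T(w)$. The isomorphism matches the nodes $(s',wi)$ with $wi\in T$ bijectively to the nodes $(s',w'i')$ with $w'i'\in T'$. The induction hypothesis applies to each matched pair, which completes the induction. Taking the roots proves the claim.

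**Step 2: removing the labels.** We adapt the polynomial gadgets of Kuske, Liu and Lohrey [9].

Call $g$ a *counting function* if $g(\bar x)$ is the finite number of terms $y$ with $R(\bar x,y)$, for some tree-automatic relation $R$. Constants and the identity on unary-coded numbers are counting functions. Disjoint unions and pairs of witnesses give closure under sums and products.

There is also an injective computable counting function $\nu$ on terms. Take the smallest finite full binary tree whose inner nodes include all non-blank positions of $x$. Represent the possible labels of inner nodes by distinct nonzero digits, and leaves by one further nonzero digit. Let $\nu(x)$ be the numeral read in preorder, in a fixed sufficiently large base. It counts the lexicographically smaller digit labellings of the same tree.

Let $f:F\to\mathbb N$ be computable. Choose polynomials $g_i=g_i(\nu(x),m,\bar y)$ such that
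$$f(x)\ne m\iff\exists\bar y\ g_1=g_2.$$
Put $\pi(a,b)=(a+b)^2+a+1$, which is injective. Let $[m,a,b]$ be a root with $\pi(m,\pi(a,b))$ leaves. Each of the following trees consists of a root above infinitely many copies of each listed tree.

* $W_{m,c}$, for $c\in\mathbb N\cup\{\infty\}$: all $[m,a,b]$ with $a\ne b$ or $a=b\ge c$.
* $V_{x,m}$: all $[m,a,b]$ with $a\ne b$, and all $[m,g_1+e,g_2+e]$ as $\bar y$ and $e\in\mathbb N$ vary.
* $G_x$: all $W_{m,c}$ with $m,c\in\mathbb N$, and all $V_{x,m}$.

The trees $W_{m,c}$ are pairwise non-isomorphic. We have $V_{x,m}\cong W_{m,c}$, where $c$ is the least value of $g_1$ at a solution of $g_1=g_2$, and $c=\infty$ if there is none. So $c=\infty$ exactly when $f(x)=m$. Hence the isomorphism type of $G_x$ determines, and is determined by, the number $f(x)$.

Form $F^f$ by attaching the root of $G_x$ as a new child of each $x\in F$. This tree is well-founded, and its old nodes are exactly those of rank at least $4$. Therefore
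$$F^f\cong F^{f'}\iff(F,f)\cong(F,f').$$

Finally, $F^f$ is effectively tree-automatic. Name a new node by $x$, followed by the case tags, parameters and copy numbers chosen on the way down to it. For a leaf, append a witness for the relevant counting function. These names are tuples of bounded length, coded by superposition. The ancestors of a new node are its truncations and the ancestors of $x$ in $F$. Taking $f=f_T$ and $f'=f_{T'}$ completes the reduction. ∎
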